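\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\DeclareMathOperator{\fvs}{fvs}
\DeclareMathOperator{\ex}{ex}

\title{Strong Hyperbolicity Theorems for Correspondence Colouring\\ with Local List Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study correspondence colouring of embedded graphs in which a vertex has six available colours if it lies on a triangle, four if it lies on a 4-cycle, and three otherwise. We prove that a critical graph of Euler genus $g$ has $O(g)$ vertices, and that the critical graphs form a \emph{strongly hyperbolic} family. In particular, each surface admits only finitely many graphs of girth at least five that are critical for 3-correspondence colouring, and each of them has at most $3000g$ vertices. Postle and Smith-Roberge had shown that these graphs form a hyperbolic family, while finiteness was known only for list colouring. For triangle-free graphs, our theorem carries their local girth theorem from the plane to all surfaces; this is new even for list colouring. Our main tool, proved by linear algebra over the field of order three, is that a critical graph with $n$ vertices and an induced forest on $a$ vertices has at least $n+a$ edges.
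\end{abstract}

%======================================================================
\section{Introduction}\label{sec:intro}
%======================================================================

Correspondence colouring, due to Dvo\v{r}\'ak and Postle \cite{DP}, extends list colouring by letting each edge specify which pairs of colours conflict. All graphs in this paper are finite and, unless stated otherwise, simple.

\begin{definition}
A \emph{correspondence assignment} $(L,M)$ for a graph $G$ consists of a list $L(v)$ for each vertex $v$ and a matching $M_{uv}$ between $\{u\}\times L(u)$ and $\{v\}\times L(v)$ for each edge $uv$. An \emph{$(L,M)$-colouring} selects a colour $\phi(v)\in L(v)$ for each $v$ so that no $M_{uv}$ joins $(u,\phi(u))$ to $(v,\phi(v))$. If such a colouring exists whenever all lists have size at least $k$, then $G$ is \emph{$k$-correspondence-colourable}.
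\end{definition}

List colouring is the case in which every matching pairs equal colours. Thomassen proved that planar graphs are 5-list-colourable \cite{T94} and that planar graphs of girth at least five are 3-list-colourable \cite{T95}. Both results hold for correspondence colouring \cite{DP}. Postle and Smith-Roberge found a common generalization, which Davies and Smith-Roberge extended from lists to correspondences.

\begin{thm}[Postle and Smith-Roberge \cite{PSlocal}; Davies and Smith-Roberge \cite{DS}]\label{thm:localgirth}
Let $(L,M)$ be a correspondence assignment for a planar graph $G$. Suppose that all lists have size at least three, that vertices on 4-cycles have lists of size at least four, and that vertices on triangles have lists of size at least five. Then $G$ has an $(L,M)$-colouring.
\end{thm}

Such statements fail on general surfaces, and the central problem is to understand the minimal obstructions.

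\begin{definition}
Let $(L,M)$ be a correspondence assignment for $G$, and let $S$ be a proper subgraph of $G$. We call $G$ \emph{$S$-critical} if, for each proper subgraph $G'$ of $G$ containing $S$, some $(L,M)$-colouring of $S$ extends to $G'$ but not to $G$. When $S$ has no vertices, we call $G$ \emph{critical}. If moreover all lists have size at least three, we call $G$ \emph{critical for 3-correspondence colouring}.
\end{definition}

Thomassen \cite{T03} showed that each surface admits only finitely many graphs of girth at least five that are critical for ordinary 3-colouring. Dvo\v{r}\'ak, Kr\'al' and Thomas \cite{DKT} bounded their order by a linear function of the genus, and Postle \cite{Postle} did the same for list colouring. Postle's proof uses the following notions of Postle and Thomas \cite{PT}.

\begin{definition}
A family of embedded graphs is \emph{hyperbolic} if there is a constant $\kappa$ such that every member $G$ has the following property. If a closed curve meets $G$ only in vertices, does so $\ell$ times, and bounds an open disk containing a vertex of $G$, then that disk contains at most $\kappa(\ell-1)$ vertices. It is \emph{strongly hyperbolic} if, in addition, there is a bound on the number of vertices in a cylinder bounded by two disjoint cycles of $G$ whose lengths are at most a threshold determined by $\kappa$.
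\end{definition}

Hyperbolicity of the critical graphs is enough to colour locally planar graphs. It does not rule out arbitrarily long and narrow critical cylinders, so the stronger property is needed for finiteness.

Postle and Smith-Roberge \cite{PShyp} proved hyperbolicity for 5-correspondence colouring, and for 3-correspondence colouring in girth at least five. They note that their girth five argument is confined to a connected precoloured subgraph, because the result used in \cite{Postle} for two components is not known for correspondences. For lists of mixed sizes as in Theorem \ref{thm:localgirth}, we know of no hyperbolicity theorem, even for list colouring of triangle-free graphs. Our main result addresses both gaps.

\begin{definition}
For $v\in V(G)$, let $k_G(v)=6$ if $v$ lies on a triangle, $k_G(v)=4$ if $v$ lies on a 4-cycle but on no triangle, and $k_G(v)=3$ otherwise. A correspondence assignment for $G$ is \emph{ample} if $|L(v)|\ge k_G(v)$ for every vertex $v$.
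\end{definition}

\begin{thm}\label{thm:linear}
There is a constant $c$ with the following property. Let $G$ be embedded in a surface of Euler genus $g$, and suppose that $G$ is $S$-critical for a correspondence assignment with $|L(v)|\ge k_G(v)$ for all $v\notin V(S)$. Then
\[
|V(G)\setminus V(S)|\le c\,(g+|V(S)|).
\]
If $G$ has girth at least five, then $c$ may be replaced by $3000$.
\end{thm}

For triangle-free graphs, ample assignments are exactly the assignments of Theorem \ref{thm:localgirth}. Neither list size can be lowered in that case, as shown by odd cycles and by a construction of Voigt \cite{Voigt}. On triangles we require one colour more than Theorem \ref{thm:localgirth} does. We do not prove the statement with five colours there, and so Theorem \ref{thm:linear} does not contain the 5-correspondence theorem of \cite{PShyp}.

Taking $S$ to have no vertices shows that each surface admits only finitely many critical graphs. We also obtain the following.

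\begin{thm}\label{thm:strong}
The embedded graphs that are critical for some ample correspondence assignment form a strongly hyperbolic family. In particular, so do the embedded graphs of girth at least five that are critical for 3-correspondence colouring.
\end{thm}

The \emph{edge-width} of an embedded graph is the least length of a non-contractible cycle, and is infinite if there is no such cycle.

\begin{thm}\label{thm:locally}
There is a constant $d$ such that the following hold for every graph $G$ embedded in a surface of Euler genus $g$ and every ample assignment $(L,M)$ for $G$.
\begin{enumerate}
\item[(1)] If the edge-width is at least $dg$ and the vertices of $X\subseteq V(G)$ are pairwise at distance at least $d$, then every $(L,M)$-colouring of $X$ extends to $G$.
\item[(2)] If the edge-width exceeds $d\log(g+1)$, then $G$ has an $(L,M)$-colouring.
\end{enumerate}
\end{thm}

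The method also gives the correspondence version of a list colouring theorem of Dvo\v{r}\'ak \cite{Dvorak}.

\begin{thm}\label{thm:distant}
A planar graph whose cycles of length at most four are pairwise at distance at least $10^4$ is 3-correspondence-colourable.
\end{thm}

Our proofs use none of the planar colouring theorems above. They rest on an inequality that involves neither an embedding nor a girth condition.

\begin{thm}\label{thm:forestintro}
If $G$ is critical for 3-correspondence colouring and $F\subseteq V(G)$ induces a forest, then $|E(G)|\ge |V(G)|+|F|$.
\end{thm}

To see its use, recall that an $n$-vertex planar graph of girth at least five has fewer than $5n/3$ edges. Kelly and Liu \cite{KL} proved that it has an induced forest on at least $2n/3$ vertices. By Theorem \ref{thm:forestintro} it is not critical, which is the theorem of \cite{T95}. We show that the edge count alone suffices for this conclusion, even when it is slightly relaxed.

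\begin{thm}\label{thm:sparse}
Suppose that $|E(H)|\le(\frac53+\frac1{1000})(|V(H)|-2)$ for every subgraph $H$ of $G$ that contains a cycle. Then $G$ is 3-correspondence-colourable.
\end{thm}

For ordinary 3-colouring, Kostochka and Yancey \cite{KY} showed that $n$-vertex critical graphs have at least $(5n-2)/3$ edges. Liu and Postle \cite{LP} raised this to $(5n+2)/3$ in girth at least five, and their concluding section reports an improvement of the coefficient $5/3$ for such graphs. For 3-correspondence colouring, Bradshaw, Choi, Kostochka and Xu \cite{BCKX} obtained the coefficient $8/5$, which lies below the value $5/3$ given by Euler's formula.

\subsection{Outline of Paper}

Section \ref{sec:ideas} describes the argument informally. Section \ref{sec:prelims} introduces irreducible sets, lists the results that we quote, and states our main technical result, Theorem \ref{thm:main}. Section \ref{sec:forest} proves Theorem \ref{thm:forestintro}. Section \ref{sec:fvs} constructs large induced forests and proves Theorem \ref{thm:sparse}. Section \ref{sec:mainproof} proves Theorem \ref{thm:main}, and Section \ref{sec:implications} derives the remaining theorems.

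%======================================================================
\section{Challenges and Main Ideas in the Proof of Theorem \ref{thm:main}}\label{sec:ideas}
%======================================================================

The proofs in \cite{Postle,PShyp} work inwards from a precoloured subgraph, using a planar extension theorem to find a reduction near it. To treat cylinders in this way, one needs an extension theorem with two boundary components. We bypass this difficulty by counting edges globally, in three steps.

The first step is algebraic. Every permutation of $\mathbb F_3$ is affine, a fact used for correspondence colouring by Kaul and Mudrock \cite{KM}. We replace each edge by a linear \emph{equation}. A vertex of an induced forest has two unknowns, representing two colours that its neighbours may block, and every other vertex has one. An edge directed into the forest may use either unknown. Rado's theorem lets us make these choices so that the equations are independent. The passage to critical graphs follows the proof of Tarsi's lemma on minimal unsatisfiable formulas (see \cite{AL}). Kierstead and Rabern \cite{KR} obtained a related inequality for list colouring, using independent sets and kernels.

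The second step is to find an induced forest on more than two thirds of the vertices of a graph with about $5n/3$ edges. Like Kelly and Liu \cite{KL}, we delete vertices of degree four until only subcubic blocks remain. Feedback vertex sets in subcubic graphs are governed by matroid parity \cite{UKG}, and we exploit this through a min-max theorem of Nebesk\'y. When the resulting bound is nearly tight, many of the deleted vertices can be restored. These two steps settle the case of girth at least five.

The third step shows that a critical graph has few short faces and few disjoint short cycles. We regard a set $R$ of vertices on short cycles as precoloured. A vertex with four colours can then absorb one edge to $R$ and still take part in the linear system. A discharging argument finds a set $R$ for which these savings outweigh the extra edges that short faces permit in Euler's formula.

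%======================================================================
\section{Preliminaries}\label{sec:prelims}
%======================================================================

We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$. The \emph{cycle rank} $\beta(G)$ is $e(G)-v(G)$ plus the number of components. A \emph{feedback vertex set} is a set of vertices meeting every cycle, and $\fvs(G)$ is the least size of one. For $A\subseteq V(G)$, let $i(A)$ be the number of edges with at least one end in $A$. An edge \emph{leaves} $A$ if exactly one of its ends is in $A$. A cycle or face is \emph{short} if its length is at most four. Disjoint always means vertex-disjoint.

\subsection{Irreducible Sets}

\begin{definition}
Let $k$ be an integer-valued function on $V(G)$. A set $U\subseteq V(G)$ is \emph{$k$-irreducible in $G$} if, for every non-empty $B\subseteq U$, the graph $G[B]$ has a correspondence assignment that admits no colouring and satisfies $|L(v)|\ge k(v)-|N_G(v)\setminus B|$ for all $v\in B$.
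\end{definition}

This property is preserved when we shrink $U$ or decrease $k$.

\begin{lemma}\label{lem:critical}
If $G$ is $S$-critical and $|L(v)|\ge k(v)$ for all $v\notin V(S)$, then $V(G)\setminus V(S)$ is $k$-irreducible in $G$.
\end{lemma}
\begin{proof}
Let $B\subseteq V(G)\setminus V(S)$ be non-empty. By criticality, some colouring of $G-B$ does not extend to $G$. Remove from the lists on $B$ all colours that conflict with it.
\end{proof}

Bernshteyn, Kostochka and Pron \cite{BKP} proved that a 2-connected graph other than a cycle or a complete graph can be coloured from every correspondence assignment with $|L(v)|\ge\deg(v)$ for all $v$. This gives the second part of the next lemma. The first part follows by taking $B=\{v\}$.

\begin{lemma}\label{lem:low}
Let $U$ be $k$-irreducible in $G$.
\begin{enumerate}
\item[(1)] Every $v\in U$ has degree at least $k(v)$.
\item[(2)] If $B\subseteq U$, the graph $G[B]$ is 2-connected, and $\deg_G(v)=k(v)$ for all $v\in B$, then $G[B]$ is a cycle or a complete graph.
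\end{enumerate}
\end{lemma}

\subsection{Two Min-Max Theorems}

\begin{thm}[Rado \cite{Rado}]\label{thm:rado}
Let $(\Omega_e:e\in E)$ be a finite family of finite sets of vectors. Suppose that $\bigcup_{e\in E'}\Omega_e$ has rank at least $|E'|$ for every $E'\subseteq E$. Then one can choose a vector from each $\Omega_e$ so that the chosen family is linearly independent.
\end{thm}

\begin{thm}[Nebesk\'y \cite{Nebesky}]\label{thm:nebesky}
For a connected graph $H$, let $\xi(H)$ be the minimum, over spanning trees $T$, of the number of components of $H-E(T)$ with an odd number of edges. Then
\[
\xi(H)=\max_{X\subseteq E(H)}\bigl(c_X+b_X-|X|-1\bigr),
\]
where $H-X$ has $c_X$ components, of which $b_X$ have odd cycle rank.
\end{thm}

A \emph{division} of a graph is a family of connected induced subgraphs, called \emph{parts}, whose vertex sets partition its vertex set. The \emph{value} of a part $P$ is $f(P):=\lceil\beta(P)/2\rceil$. The value of a division is the sum of the values of its parts.

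\begin{cor}\label{cor:division}
Every graph $H$ has a division of value at least $\fvs(H)$.
\end{cor}
\begin{proof}
We may assume that $H$ is connected. It is a standard fact that the edges of a connected graph can be partitioned into paths of length two and at most one further edge. Thus, for a spanning tree $T$ attaining $\xi(H)$, some set of at most $(\beta(H)+\xi(H))/2$ vertices meets all edges outside $T$. This set is a feedback vertex set.

Let $X$ attain the maximum in Theorem \ref{thm:nebesky}. With $P$ ranging over the components of $H-X$, we have $\beta(H)=\sum_P\beta(P)+|X|-c_X+1$. Hence $(\beta(H)+\xi(H))/2=\sum_P\lceil\beta(P)/2\rceil$. Replacing each $P$ by $H[V(P)]$ does not decrease this sum.
\end{proof}

\subsection{Main Theorem}

We use the following standard facts about embeddings (see \cite{MT}). Euler genus is additive over components, so a graph of Euler genus at most $g$ contains at most $g$ disjoint non-planar subgraphs. A connected graph has a 2-cell embedding attaining its Euler genus. An embedded graph with no non-contractible cycle is planar. Finally, a planar graph $H$ that has a cycle but no short cycle satisfies $3e(H)\le5v(H)-10$.

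\begin{thm}\label{thm:main}
Let $G$ have Euler genus at most $g$, let $U$ be $k_G$-irreducible in $G$, and let $S=V(G)\setminus U$. Then $|U|\le3\cdot10^8(g+|S|)$. If $G$ has girth at least five, then $|U|\le3000(g+|S|)$.
\end{thm}

%======================================================================
\section{Induced Forests and Linear Equations}\label{sec:forest}
%======================================================================

Critical graphs are connected, so Theorem \ref{thm:forestintro} follows from Lemma \ref{lem:critical} and the next result.

\begin{thm}\label{thm:forest}
Let $A$ be 3-irreducible in $G$, with $G[A]$ connected. Then $i(A)\ge2|A|-\fvs(G[A])$, and the inequality is strict if some edge leaves $A$.
\end{thm}
\begin{proof}
We prove the following statement.
\begin{quote}
$(*)$ If $A$ is a non-empty 3-irreducible set that contains no component of $G$, and $F\subseteq A$ induces a forest, then $i(A)>|A|+|F|$.
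\end{quote}
This gives the theorem when some edge leaves $A$. Otherwise $G[A]$ has minimum degree at least three. In that case, choose a vertex $x$ in a minimum feedback vertex set and apply $(*)$ to $A\setminus\{x\}$, noting that $i(A\setminus\{x\})=i(A)$.

For $Y\subseteq A$, put $\mu(Y)=|Y|+|Y\cap F|$. Suppose that $(*)$ fails, and choose a minimal non-empty $B\subseteq A$ with $i(B)\le\mu(B)$. Some edge leaves $B$, and minimality gives
\begin{equation}\label{eq:hall}
i(B)-i(B\setminus Y)\le\mu(Y)-1\qquad\text{whenever }\emptyset\ne Y\subsetneq B.
\end{equation}
Replace $F$ by $F\cap B$. We obtain a contradiction by colouring $G[B]$ from an arbitrary assignment with $|L(v)|\ge3-|N(v)\setminus B|$.

Discard colours or add dummy colours until every list has size three, and identify each list with $\mathbb F_3$. To each edge $e$ leaving $B$, assign a colour $c_e$ that is forbidden at its end in $B$, in such a way that every dummy colour is forbidden. Extend all matchings to perfect matchings. An edge $uv$ of $G[B]$ now forbids $\phi(v)=\pi_{uv}(\phi(u))$, where $\pi_{uv}(x)=\pm x+b_{uv}$ for some $b_{uv}\in\mathbb F_3$.

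Root each component of $G[F]$, and orient the edges meeting $B$ as follows. Edges of $G[F]$ point from child to parent. Other edges meeting $F$ point into $F$. Edges leaving $B$ point into $B$. The remaining edges are oriented arbitrarily. Thus a vertex of $F$ has no outgoing edge other than the one to its parent.

Introduce one unknown $x_v$ for each $v\in B\setminus F$. For each $v\in F$, introduce two unknowns $y_v,y'_v$ and put $x_v:=-y_v-y'_v$. For an edge $e$ directed from $u$ to $v$, let $m_e=\pi_{uv}(x_u)$ if $u\in B$, and let $m_e=c_e$ otherwise. The \emph{options} of $e$ are the two equations
\[
m_e=y_v\qquad\text{and}\qquad m_e=y'_v
\]
if $v\in F$, and the single equation $m_e=x_v+1$ if $v\notin F$.

\begin{claim}\label{cl:solve}
There are values of the unknowns satisfying at least one option of every edge.
\end{claim}
\begin{proof}
Let $\Omega_e$ be the set of linear parts of the options of $e$. Affine equations with independent linear parts have a common solution, so it suffices to verify the hypothesis of Theorem \ref{thm:rado}. Suppose that $E'$ is a minimal set of edges violating it, and let $Y$ be the set of their ends in $B$. By minimality, the edges of $E'$ inside $Y$ form a connected graph on $Y$.

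Every $v\in F\cap Y$ is the head of an edge in $E'$. Indeed, otherwise the edge from $v$ to its parent is the only edge of $E'$ whose options involve $y_v$. Deleting this edge would lower the rank and give a smaller violating set.

Consider values of the $\mu(Y)$ unknowns at $Y$ on which all forms in $\bigcup_{e\in E'}\Omega_e$ vanish. For $v\in F\cap Y$, the two options of an incoming edge give $y_v=y'_v$, and hence $x_v=-2y_v=y_v$. It follows that $x_v=\pm x_u$ along each edge of $E'$ inside $Y$, with a sign fixed by the edge. Also $x_v=0$ at the head of each edge of $E'$ that leaves $B$.

If $E'$ contains an edge leaving $B$, the rank is therefore $\mu(Y)$. This is at least $|E'|$, by \eqref{eq:hall} or by the choice of $B$. If $E'$ contains no such edge, the rank is at least $\mu(Y)-1$. This is again at least $|E'|$: use \eqref{eq:hall} if $Y\ne B$, and use $|E'|\le i(B)-1$ if $Y=B$. Both cases contradict the choice of $E'$.
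\end{proof}

Fix values as in Claim \ref{cl:solve}, and put $\phi(v)=x_v$ for $v\in B\setminus F$. Colour each tree of $G[F]$ from its root downwards. If $y_v\ne y'_v$, put $\phi(v)=x_v$, which is the third element of $\mathbb F_3$. If $y_v=y'_v$, choose $\phi(v)\ne y_v$ so that it does not conflict with the colour of the parent of $v$, if there is one. In both cases $\phi(v)\notin\{y_v,y'_v\}$.

Consequently $\phi(v)\ne m_e$ for every edge $e$ directed from a vertex $u$ to $v$. This is the constraint imposed by $e$, except possibly when $u\in F$ and $y_u=y'_u$. In that case $v$ is the parent of $u$, and the choice of $\phi(u)$ avoids a conflict. Thus $\phi$ is the desired colouring.
\end{proof}

%======================================================================
\section{Feedback Vertex Sets}\label{sec:fvs}
%======================================================================

We use two measures of how far a graph is from obeying Euler's inequality for girth five.

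\begin{definition}
A \emph{cluster} is a graph $H$ on at most $27$ vertices that contains a cycle and satisfies $3e(H)>5v(H)-10$. Let $t(G)$ be the largest number of disjoint clusters in $G$. Let $\ex(G)$ be the maximum of $\sum_P(3e(P)-5v(P)+10)$ over all families, possibly empty, of disjoint 2-connected subcubic subgraphs $P$ of $G$.
\end{definition}

Every cluster is non-planar or contains a short cycle. For planar graphs of girth at least five, part (a) below is the theorem of Kelly and Liu \cite{KL}.

\begin{thm}\label{thm:fvs}
Every graph $G$ satisfies
\begin{enumerate}
\item[(a)] $14\fvs(G)\le4\beta(G)+2v(G)+\ex(G)$, and
\item[(b)] $1820\fvs(G)\le500\beta(G)+271v(G)+2028\,t(G)$.
\end{enumerate}
\end{thm}

In the next two subsections, $G$ is a counterexample to (a) or (b) with as few vertices as possible.

\subsection{Constructing a Feedback Vertex Set}

\begin{claim}\label{cl:deg4}
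The graph $G$ is 2-connected and has maximum degree at most four.
\end{claim}
\begin{proof}
Each of $\beta,v,\ex$ and $t$ is superadditive over disjoint subgraphs. By minimality, $G$ therefore has no disjoint proper induced subgraphs $G',G''$ with $\fvs(G)\le\fvs(G')+\fvs(G'')$. In particular $G$ is connected, and it clearly has a cycle.

Suppose that $G$ is the union of proper induced subgraphs $G_1,G_2$ sharing exactly one vertex $u$. If $\fvs(G_1-u)=\fvs(G_1)$, then $\fvs(G)\le\fvs(G_1-u)+\fvs(G_2)$. Otherwise
\[
\fvs(G)\le1+\fvs(G_1-u)+\fvs(G_2-u)=\fvs(G_1)+\fvs(G_2-u).
\]
Both are impossible, so $G$ is 2-connected. Deleting a vertex of degree at least five would lower $\beta$ by at least four and $\fvs$ by at most one, giving a smaller counterexample.
\end{proof}

Choose a maximal set $D$ of pairwise non-adjacent vertices of degree four such that $H:=G-D$ is connected. Then $\beta(G)=\beta(H)+3|D|$. Choose a division of $H$ of maximum value and, subject to this, with as many parts as possible. A part is \emph{trivial} if it has just one vertex.

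\begin{claim}\label{cl:parts}
Every non-trivial part $P$ is 2-connected and subcubic. Each vertex of $P$ lies in a feedback vertex set of $P$ of size at most $f(P)$.
\end{claim}
\begin{proof}
Every division of $P$ with two or more parts has value less than $f(P)$. Corollary \ref{cor:division} therefore gives $\fvs(P-u)<f(P)$ for each $u\in V(P)$, proving the second assertion. Also $P$ has no bridge, since splitting at a bridge does not lower the value.

Suppose that $u$ is a cut-vertex of $P$. Since $\deg(u)\le4$, we can write $P=P_1\cup P_2$, where $P_1$ and $P_2$ share only $u$, both $P_i-u$ are connected, and $u$ has degree two in each $P_i$. Label them so that $\beta(P_1)$ is odd or both cycle ranks are even. Then $f(P_1)+f(P_2-u)=f(P)$, a contradiction. Hence $P$ is 2-connected.

Finally, a vertex of degree four in $P$ has no neighbour outside $P$, so it could be added to $D$.
\end{proof}

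Let $Q$ be the connected multigraph obtained from $H$ by contracting each part to a vertex and discarding the edges inside parts. Put $z=\beta(Q)=\beta(H)-\sum_P\beta(P)$.

\begin{claim}\label{cl:mark}
There is a spanning tree $T$ of $Q$ such that we can choose one end in $H$ of each of the $z$ edges of $Q$ outside $T$, with the chosen ends lying in distinct non-trivial parts.
\end{claim}
\begin{proof}
Consider a connected subgraph of $Q$ with edge set $E'$ and $q$ vertices, of which $j$ are non-trivial parts. We have $|E'|\le q-1+j$. Otherwise the union of these $q$ parts would induce a subgraph of cycle rank at least $\sum\beta(P)+j+1\ge2\sum f(P)+1$, and merging them would increase the value.

Take independent vectors $a_P$, for all parts $P$, and $a'_P$, for all non-trivial parts $P$. For an edge $e=PP'$ of $Q$, let $\Omega_e$ consist of $a_P-a_{P'}$ and those of $a'_P,a'_{P'}$ that exist. The preceding inequality, applied to each component of an edge set, verifies the hypothesis of Theorem \ref{thm:rado}. In an independent choice, the edges represented by vectors $a_P-a_{P'}$ form a forest. Any spanning tree containing this forest has the required property.
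\end{proof}

\emph{Mark} the $z$ ends chosen in Claim \ref{cl:mark}, and call a part marked if it contains a marked vertex. Now repeat the following step for as long as possible. Find a vertex of $D$, not yet restored, with neighbours in three distinct unmarked non-trivial parts. Declare it \emph{restored}, and mark one of its neighbours in each of these three parts. If $b$ vertices are restored in total, then $3b+z$ parts are marked, each at exactly one vertex.

Delete the vertices of $D$ that were not restored. From each non-trivial part $P$, delete a feedback vertex set of size at most $f(P)$ containing its marked vertex, if it has one. In what remains, restored vertices have degree at most one, every part is a forest, and all edges between parts belong to $T$. No cycle remains, so $\fvs(G)\le|D|-b+\sum_Pf(P)$. Writing $s(P):=2\beta(P)+v(P)-7f(P)$, we obtain
\begin{equation}\label{eq:slack}
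2\beta(G)+v(G)-7\fvs(G)\ge7b+2z+\sum_Ps(P).
\end{equation}
A trivial part has $s(P)=1$. For a non-trivial part, the inequalities $2e(P)\le3v(P)$ and $2f(P)\le\beta(P)+1$ give
\begin{equation}\label{eq:part}
v(P)\le4v(P)-2e(P)\le10v(P)-6e(P)\le4s(P)+20.
\end{equation}
The last inequality implies $2\sum_Ps(P)\ge-\ex(G)$. Together with \eqref{eq:slack}, this shows that $G$ satisfies (a).

\subsection{Counting Restored Vertices}

For $u\in D$, let $n_u(P)$ be the number of neighbours of $u$ in the part $P$. Define
\[
y(P)=\begin{cases}\sum_{u\in D}n_u(P)&\text{if $P$ is trivial or marked,}\\[2pt]
\sum_{u\in D}\max\{n_u(P)-1,0\}&\text{otherwise.}\end{cases}
\]
A restored vertex has three neighbours in marked parts. Any other vertex of $D$ has neighbours in at most two unmarked non-trivial parts. Thus each vertex of $D$ contributes at least two to $\sum_Py(P)$, and
\begin{equation}\label{eq:D}
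2|D|\le\sum_Py(P).
\end{equation}
By \eqref{eq:part} and Claim \ref{cl:deg4}, at most $4s(P)+20$ edges leave a non-trivial part $P$.

Call a non-trivial part $P$ \emph{irregular} if $V(P)\cup Z$ induces a cluster for some set $Z$ of at most three vertices of $D$, each having at least two neighbours in $P$. The set $Z$ may be empty. Put
\[
\omega(P)=\tfrac{49}{2}\,y(P)+20\beta(P)-11v(P)-260s(P).
\]

\begin{claim}\label{cl:regular}
Suppose that $P$ is not irregular. Then $\omega(P)\le490$ if $P$ is marked, and $\omega(P)\le0$ otherwise.
\end{claim}
\begin{proof}
For a trivial part this follows from $y(P)\le4$. Let $P$ be non-trivial, and write $p=v(P)$ and $s=s(P)$. Since $P$ is not a cluster, \eqref{eq:part} gives $s\ge0$. We have $\beta(P)\le p/2+1$, and if $p\le20$ then also $\beta(P)\le(2p-7)/3$. Hence $20\beta(P)\le11p$.

If $P$ is marked, the claim follows from $y(P)\le4s+20$. If $P$ is unmarked, it suffices to show that $y(P)\le21s/2$. For $s\ge2$ we have $y(P)\le\frac34(4s+20)\le21s/2$.

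Suppose that $s\le1$ and $y(P)\ge2s+1$. Choose a minimal $Z\subseteq D$ with $\sum_{u\in Z}(n_u(P)-1)\ge2s+1$. Then $|Z|\le3$ and $n_u(P)\ge2$ for $u\in Z$. By \eqref{eq:part}, the graph $J=G[V(P)\cup Z]$ has at most $27$ vertices and
\[
5v(J)-3e(J)\le2s+10-\sum_{u\in Z}(3n_u(P)-5)\le9.
\]
So $P$ is irregular, a contradiction. Hence $y(P)\le2s$ when $s\le1$.
\end{proof}

\begin{claim}\label{cl:irregular}
The sum of $\omega(P)$ over the irregular parts is at most $2028\,t(G)$.
\end{claim}
\begin{proof}
For a non-trivial part we have $20\beta(P)-11v(P)\le20-v(P)\le17$. Thus $\omega(P)\le507-162s(P)$, and $s(P)\ge-4$ by \eqref{eq:part}. Suppose that $r_1$ irregular parts have $s(P)<0$ and $r_2$ have $s(P)\ge0$. The sum is at most $1155r_1+507r_2$.

Each part of the first kind is itself a cluster, by \eqref{eq:part}. For each part of the second kind, fix a cluster as in the definition. A vertex of $D$ lies in at most two of these, so each meets at most three others. They are all disjoint from the parts of the first kind. Hence $t(G)\ge r_1+r_2/4$, and the claim follows.
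\end{proof}

Combining \eqref{eq:D}, Claims \ref{cl:regular} and \ref{cl:irregular}, and \eqref{eq:slack}, we find that
\begin{align*}
20\beta(G)-11v(G)&=49|D|+20z+\sum_P\bigl(20\beta(P)-11v(P)\bigr)\\
&\le20z+490(3b+z)+260\sum_Ps(P)+2028\,t(G)\\
&\le260\bigl(2\beta(G)+v(G)-7\fvs(G)\bigr)+2028\,t(G).
\end{align*}
This rearranges to (b), completing the proof of Theorem \ref{thm:fvs}. \qed

\subsection{The Density of Irreducible Sets}

\begin{cor}\label{cor:density}
If $U$ is 3-irreducible in a connected graph $G$, then $i(U)\ge(\frac53+\frac1{1000})|U|-t(G)-1$.
\end{cor}
\begin{proof}
Let $A$ be the vertex set of a component of $G[U]$. Since $\beta(G[A])\le i(A)-|A|+1$, Theorems \ref{thm:forest} and \ref{thm:fvs}(b) give
\[
2320\,i(A)\ge3869|A|-2028\,t(G[A])-500.
\]
Unless $A=V(G)$, the strict form of Theorem \ref{thm:forest} lets us drop the term $-500$. Now sum over the components, and use $\frac{3869}{2320}=\frac53+\frac7{6960}$.
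\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
A subgraph $H$ with a cycle and at most $27$ vertices satisfies $3e(H)<5v(H)-9$, so $G$ contains no cluster. If the theorem fails for $G$, then $G$ has a critical subgraph $H$. This subgraph is connected and contains a cycle. Corollary \ref{cor:density} gives $e(H)\ge(\frac53+\frac1{1000})v(H)-1$, contrary to the hypothesis.
\end{proof}

%======================================================================
\section{Proof of Theorem \ref{thm:main}}\label{sec:mainproof}
%======================================================================

By additivity of Euler genus, we may assume that $G$ is connected and is 2-cell embedded in a surface of Euler genus $g$. We may also assume that $U\ne\emptyset$, and that $G\ne K_7$, since $K_7$ is non-planar. As $G$ has a vertex of degree at least three, every short face is bounded by a cycle.

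Let $F_3$ and $F_4$ be the numbers of faces of length three and four, and put $F=F_3+F_4$. Let $\nu$ be the largest number of disjoint short cycles. Euler's formula gives
\begin{equation}\label{eq:euler}
3e(G)-5v(G)-F_4-2F_3\le5g-10.
\end{equation}
Since $t(G)\le\nu+g$ and $i(U)\le e(G)$, Corollary \ref{cor:density} and \eqref{eq:euler} yield
\begin{equation}\label{eq:size}
|U|\le1000\bigl(3g+3|S|+F+\nu\bigr).
\end{equation}
So far we have used only that $U$ is 3-irreducible. If $G$ has girth at least five, then $F=\nu=0$ and we are done. In general, it remains to prove that
\begin{equation}\label{eq:goal}
F+\nu\le2\cdot10^5(g+|S|).
\end{equation}

\subsection{Choosing a Precoloured Set}

Let $W$ be the set of vertices of $U$ that lie on short cycles. By Lemma \ref{lem:low}(1), these have degree at least four, and those on triangles have degree at least six. Define
\[
\gamma(0)=0,\qquad\gamma(1)=20.9,\qquad\gamma(r)=26.4\quad\text{for }r\ge2.
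\]
For a set $R$ with $S\subseteq R\subseteq S\cup W$, let $\partial R$ be the number of edges leaving $R$, and put
\[
\Gamma(R)=\sum_{v\in R}\bigl(18\deg(v)-60\bigr)-10\,\partial R+\sum_{v\in W\setminus R}\gamma\bigl(|N(v)\cap R|\bigr)-12F_4-24F_3.
\]
Fix such a set $R$ maximizing $\Gamma(R)-|R|/2000$. For $v\in W\setminus R$, write $r(v)=|N(v)\cap R|$. Call $v$ \emph{dominated} if $r(v)\ge1$ and \emph{undominated} otherwise. Let $m$ be the number of dominated vertices.

\begin{claim}\label{cl:cycles}
On every triangle of $G-R$, all three vertices have $r(v)=1$. On every 4-cycle of $G-R$, either all four vertices are dominated, or at least two have $r(v)=1$. In particular, $\nu\le|R|+m$.
\end{claim}
\begin{proof}
If $v\in W\setminus R$ has $u$ undominated neighbours, then adding $v$ to $R$ increases $\Gamma$ by at least
\[
8\deg(v)-60+20r(v)-\gamma(r(v))+20.9u.
\]
By the choice of $R$, this is less than one. Substituting the degree bounds gives three facts:
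\begin{itemize}
\item if $r(v)=0$, then $u\le1$;
\item if $r(v)\ge2$, then $u=0$;
\item if $v$ lies on a triangle, then $r(v)\le1$ and $u=0$.
\end{itemize}
The third fact gives the assertion about triangles. On a 4-cycle, the first shows that a maximal run of undominated vertices has at most two members. The two vertices flanking such a run have $r(v)=1$, by the second.
\end{proof}

\begin{claim}\label{cl:upper}
$\Gamma(R)+m/10\le82g$.
\end{claim}
\begin{proof}
Obtain $G'$ from $G$ by deleting, at each dominated vertex, one edge to $R$. Since $k_G\ge4$ on $W$, the set $V(G)\setminus R$ is 3-irreducible in $G'$. For a component $H$ of $G-R$, let $p(H)$ be the number of edges of $G'$ leaving $V(H)$, and put $\sigma(H)=36e(H)+28p(H)-60v(H)$. Counting edges gives
\begin{equation}\label{eq:identity}
12\bigl(3e(G)-5v(G)-F_4-2F_3\bigr)=\Gamma(R)+\sum_H\sigma(H)+\sum_{v\text{ dominated}}\bigl(28-\gamma(r(v))\bigr).
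\end{equation}
By Theorems \ref{thm:forest} and \ref{thm:fvs}(a),
\begin{equation}\label{eq:sigma}
\sigma(H)\ge-2\ex(H)\ \text{ if }p(H)>0,\qquad\sigma(H)\ge-2\ex(H)-8\ \text{ if }p(H)=0.
\end{equation}
Set aside $1/10$ from each term of the last sum in \eqref{eq:identity}. A dominated vertex $v$ then has a budget of $7$ if $r(v)=1$, and of $1.5$ otherwise. We show that these budgets cover the losses in \eqref{eq:sigma}, apart from at most $22g$. The claim then follows from \eqref{eq:euler} and \eqref{eq:identity}.

For each $H$, fix a family attaining $\ex(H)$. Altogether, at most $g$ members $P$ of these families are non-planar. Each of them costs $2(3e(P)-5v(P)+10)\le20-v(P)\le14$.

Embed each planar member $P$ in the plane. Then $3e(P)-5v(P)+10$ is the sum of $5-\ell$ over its face lengths $\ell$. So it suffices to pay $4$ for each 3-face and $2$ for each 4-face of $P$. By Claim \ref{cl:cycles}, a 3-face can collect $4/3$ from each of three vertices with $r(v)=1$. A 4-face can collect $1/2$ from each of four dominated vertices, or $1$ from each of two vertices with $r(v)=1$. Each vertex pays for at most three faces. Thus a vertex with $r(v)\ge2$ pays at most $1.5$. A vertex with $r(v)=1$ pays at most $4$, and at most $3$ if $H$ is triangle-free.

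It remains to pay $8$ for each component with $p(H)=0$. At most $g$ of these are non-planar. A planar one contains a short cycle, since otherwise $\ex(H)=0$ and $\sigma(H)\le-60$, contrary to \eqref{eq:sigma}. If it contains a triangle, then three of its vertices have at least $3$ left. Otherwise it contains a 4-cycle and hence two dominated vertices. These have $r(v)=1$ because $p(H)=0$, and so each has at least $4$ left.
\end{proof}

\subsection{Discharging}

We next construct a set $R_0$ for which $\Gamma(R_0)$ is large. Let $K$ be the union of the boundaries of the short faces. An edge of $K$ is a \emph{rung} if it lies on two short faces, and a \emph{rim edge} otherwise. For a vertex $v$, let $f_3$ and $f_4$ be the numbers of 3-faces and 4-faces at $v$, and let $2w$ be the number of rim edges at $v$. Then $\deg_K(v)=f_3+f_4+w$. If $v\in V(K)$ and $w=0$, then all faces at $v$ are short.

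A vertex $v\in U$ is
\begin{itemize}
\item \emph{flat} if $\deg(v)=f_4=4$ or $\deg(v)=f_3=6$;
\item an \emph{ear} if $\deg(v)=6$, $f_3=1$ and $f_4=0$;
\item a \emph{corner} if $f_3=0$ and $f_4=1$;
\item a \emph{side vertex} if $\deg(v)\le5$, $f_3=0$, $f_4=2$ and $w=1$.
\end{itemize}
A side vertex meets two rim edges and one rung, and this rung lies on both of its short faces. Let $U_4$ be the set of vertices of $U$ of degree four. They lie on no triangle, so Lemma \ref{lem:low}(2) implies that
\begin{equation}\label{eq:gallai}
\text{the union of two 4-faces that share an edge contains a vertex outside $U_4$.}
\end{equation}

Initially, call the corners and side vertices \emph{light}, and all other vertices of $K$ \emph{heavy}. As long as some light side vertex of degree five has at most one light neighbour in $K$, make it heavy and call it \emph{demoted}. From now on, light and heavy refer to the outcome of this process. A light side vertex with no light neighbour in $K$ is \emph{lonely}; it necessarily lies in $U_4$. A short face is \emph{thin} if all of its vertices are light.

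The set $R_0$ consists of $S$, the heavy vertices and the lonely vertices, with two adjustments. First, from each 3-face whose vertices are all ears, we omit two vertices. Second, in Claim \ref{cl:strips} we add some vertices all of whose short faces are thin.

Give each $v\in R_0$ the charge
\[
8\deg(v)-60+10w+7f_4+2f_3,
\]
increased by $60$ if $v\in S$. Give each $v\in V(K)\setminus R_0$ the charge
\[
\gamma(\rho)-10\rho-3f_4-8f_3,\qquad\text{where }\rho=|N_K(v)\cap R_0|.
\]
The first expression equals $18\deg(v)-60-10(\deg(v)-\deg_K(v))-3f_4-8f_3$. So every edge leaving $R_0$ has been charged $10$ at one of its ends, and the cost of each short face has been shared among its vertices. Since $\gamma$ is non-decreasing, the total charge is at most $\Gamma(R_0)+60|S|$.

Faces start with no charge. We apply four rules.
\begin{enumerate}
\item[(R1)] A heavy vertex sends $1.4$ along each rim edge whose other end is light.
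\item[(R2)] Let $v$ be a light vertex on a short face that is not thin. If both neighbours of $v$ on the face are light, then $v$ takes $3$ from the face. If exactly one is light, then $v$ gives it $1.6$. If neither is light and $v$ is a corner, then $v$ gives it $2.5$.
\item[(R3)] A heavy vertex that is neither flat nor an ear gives $0.05$ to each of its 3-faces. To each of its 4-faces it gives $0.05$ if it lies in $U_4$, $1.3$ if it is demoted, and $2.5$ otherwise.
\item[(R4)] A lonely vertex takes $1.2$ from one of its short faces that contains a vertex outside $U_4$. Such a face exists by \eqref{eq:gallai}.
\end{enumerate}

\begin{claim}\label{cl:vertices}
Every vertex that lies on no thin face ends with non-negative charge.
\end{claim}
\begin{proof}
For vertices of $S$ this is immediate from the formula. Flat vertices and ears in $R_0$ start with $0$ and send nothing. Ears outside $R_0$ start with $2.9$ and send nothing. A demoted vertex starts with $4$ and sends at most $1.4+2\cdot1.3=4$.

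Let $v$ be any other heavy vertex in $U$. It sends at most $2.8w$ by (R1).
\begin{itemize}
\item If $\deg(v)=4$, then $(f_4,w)$ is $(3,1)$ or $(2,2)$. After (R1) it has at least $0.2$ or $0.4$, respectively, which suffices for (R3).
\item If $\deg(v)=5$, then $f_3=0$, and after (R1) it has at least $7f_4+7.2w-20$. According as $w=0,1,2$, we have $f_4=5$, $f_4\ge3$ or $f_4\ge2$. In each case the amount is at least $2.5f_4$.
\item If $\deg(v)\ge6$ and $w=0$, its charge is $10(\deg(v)-6)+5f_4$. As $v$ is not flat, this is at least $2.5f_4+0.05f_3$.
\item If $\deg(v)\ge6$, $w\ge1$ and $f_4=0$, it sends nothing by (R1). As $v$ is not an ear, its charge is at least $f_3$.
\item If $\deg(v)\ge6$, $w\ge1$ and $f_4\ge1$, then after (R1) it has at least $7f_4+2f_3-4.8$. As $v$ is not a corner, this is at least $2.5f_4+0.05f_3$.
\end{itemize}

A lonely vertex ends with $-4+2.8+1.2=0$. For every other light vertex on no thin face, $\rho$ is its number of heavy neighbours in $K$. A corner with $\rho=0,1,2$ ends with $0$, $7.7$, $3.7$, respectively. A side vertex with $\rho=0$ ends with $0$, and one with $\rho=1$ ends with at least $4.9-3.2$. A side vertex with $\rho=2$ ends with $0.4+2.8-3.2=0$ if its rung leads to its light neighbour, and with $0.4+1.4-1.6$ otherwise.
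\end{proof}

\begin{claim}\label{cl:faces}
Consider a short face that is not thin, whose vertices are not all flat and not all ears. It ends with charge at least $0.05$.
\end{claim}
\begin{proof}
The neighbours of an ear on its 3-face meet rim edges, and so are not flat. Hence a 3-face as in the claim receives charge by (R3), and it loses none.

Now consider a 4-face. If it has two consecutive light vertices, then it has no lonely vertex. By (R2) it gains $3.2$ or $3.2-3$, according as it has two or three light vertices.

Otherwise it loses nothing by (R2). It has a heavy vertex that is not flat, since every light vertex meets a rim edge on each of its short faces. So we are done unless it loses charge by (R4). In that case the face contains a vertex $y\notin U_4$ and one or two lonely vertices.

If $y$ is light, then it is opposite the only lonely vertex and has two heavy neighbours in $K$. Since $y$ was not demoted, it is a corner and gives $2.5$. If $y$ is heavy, it gives at least $1.3$. If there are two lonely vertices, then $y$ has two light neighbours in $K$, so it is not demoted and gives $2.5$. In every case the face retains at least $0.1$.
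\end{proof}

It remains to treat the thin faces. Each light vertex meets at most one rung, so the rungs of a thin face are disjoint. Join two thin faces when they share a rung, and call the resulting components \emph{strips}. A strip is a path or a cycle of faces. Two thin faces can share a vertex only if they share its rung, so distinct strips are disjoint.

\begin{claim}\label{cl:strips}
We can add vertices to $R_0$ so that the vertices of each strip with $\ell$ faces end with total charge at least $0.05\ell$, except for at most $g$ strips, where the total is at least $0.05\ell-9$.
\end{claim}
\begin{proof}
Every vertex that we add has all its neighbours in $K$ inside its strip, so no charge outside the strip is affected. A side vertex placed in $R_0$ has charge at least $-4$, and a corner placed in $R_0$ has charge at least $-11$.

Suppose first that the strip is a cycle of faces. All its vertices are side vertices, and so lie on no triangle. It therefore forms a circular ladder or a M\"obius ladder with $\ell\ge3$ rungs. In a circular ladder, add one of the two rim cycles to $R_0$. The ends of each rung then have total charge at least $-4+4.9=0.9$. In a M\"obius ladder, add $\ell$ consecutive vertices of the rim cycle. Two of the other vertices have charge $0.4$ in place of $4.9$, so the total is at least $0.9\ell-9$. M\"obius ladders are non-planar, so there are at most $g$ of them.

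Now suppose that the strip is a path of faces. It forms a $2\times(\ell+1)$ grid, and we call the four vertices in its first and last columns its \emph{end vertices}. An end vertex is \emph{anchored} if it has a heavy neighbour in $K$. Each of these two columns consists either of two corners or of two side vertices. In the latter case at least one of the two is anchored, because their other short face is not thin. By (R1) and (R2), an end vertex outside $R_0$ has the following final charge.
\begin{center}
\begin{tabular}{l|cc}
number of grid neighbours in $R_0$&$0$&$1$\\\hline
anchored&$4.7$&$0.2$\\
not anchored&$-3$&$7.9$
\end{tabular}
\end{center}

If $\ell\ge2$, add to $R_0$ the $\ell-1$ inner vertices of one row. Each inner column then has total charge at least $0.9$. Averaged over the two choices of row, each end vertex has charge $2.45$. So one choice gives a total of at least $0.9(\ell-1)+9.8$.

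If $\ell=1$ and at least two vertices are anchored, add nothing; the total is at least $3.4$. Otherwise the face has a corner neither of whose neighbours on the face is anchored. Adding this corner gives a total of at least $-11+2\cdot7.9-3=1.8$.
\end{proof}

\begin{claim}\label{cl:lower}
$\Gamma(R_0)\ge F/140-60|S|-9g$.
\end{claim}
\begin{proof}
Let $F'$ be the number of short faces having a vertex that is not flat. The vertices of a 3-face consisting of ears retain a total of $5.8$. Together with Claims \ref{cl:vertices}--\ref{cl:strips}, this shows that the total charge is at least $F'/20-9g$. It suffices to prove that $F\le7F'$.

Every flat vertex $v$ lies on a face counted by $F'$. For $\deg(v)=4$ this follows from \eqref{eq:gallai}. If $\deg(v)=6$ and all neighbours of $v$ are flat, then Lemma \ref{lem:low}(2) shows that $v$ and its neighbours induce $K_7$. Then $G=K_7$, which we excluded.

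Hence there are at most $3F'$ flat vertices. Each lies on at most six faces, so at most $6F'$ faces have only flat vertices.
\end{proof}

We can now finish the proof. Since $|R_0|\le|S|+4F$, the choice of $R$ and Claims \ref{cl:upper} and \ref{cl:lower} give
\[
82g-\frac m{10}-\frac{|R|}{2000}\ge\Gamma(R)-\frac{|R|}{2000}\ge\Gamma(R_0)-\frac{|R_0|}{2000}\ge\frac F{200}-61|S|-9g.
\]
Thus $F+|R|+m\le2000(91g+61|S|)$. By Claim \ref{cl:cycles}, this implies \eqref{eq:goal}, and Theorem \ref{thm:main} follows. \qed

%======================================================================
\section{Implications}\label{sec:implications}
%======================================================================

Theorem \ref{thm:linear}, with $c=3\cdot10^8$, is immediate from Lemma \ref{lem:critical} and Theorem \ref{thm:main}. Note that an ample assignment remains ample on every subgraph. In particular, the case $g=|V(S)|=0$ shows that planar graphs can be coloured from all ample assignments.

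\begin{proof}[Proof of Theorem \ref{thm:locally}(1)]
Let $d=4(c+1)$, and suppose that a colouring $\phi$ of $X$ does not extend. Choose a minimal subgraph $H$ with no colouring that agrees with $\phi$ on $X\cap V(H)$, and put $q=|X\cap V(H)|$. Then $H$ is connected. As in Lemma \ref{lem:critical}, the set $V(H)\setminus X$ is $k_H$-irreducible in $H$. Hence $v(H)\le cg+(c+1)q$.

If $q\ge2$, the balls of radius $d/2-1$ in $H$ around the vertices of $X\cap V(H)$ are disjoint, and each has at least $d/2$ vertices. Then $(c+1)q\le v(H)/2$, so $v(H)\le2cg$. Therefore, whatever the value of $q$, either $g=0$ or $v(H)<dg$. In both cases $H$ has no non-contractible cycle, and so is planar. Repeating the estimates with $g=0$ shows that $q=1$.

Identify six copies of $H$ at their precoloured vertex, and give this vertex six colours. In the $j$th copy, let the $j$th colour have the conflicts that the prescribed colour had in $H$. This gives a planar graph with an ample assignment and no colouring, a contradiction.
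\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Let $G$ be in the family. By Lemma \ref{lem:critical}, every subset of $V(G)$ is $k_G$-irreducible.

Suppose that a closed curve meets $G$ only in vertices, does so $\ell$ times, and bounds an open disk containing a non-empty set $U$ of vertices. Take the edges meeting $U$, and use a separate copy of a boundary vertex for each visit of the curve. This gives a planar graph $G'$ with at most $\ell$ vertices outside $U$, in which $U$ is $k_{G'}$-irreducible. Theorem \ref{thm:main} gives $|U|\le c\ell$. Moreover $\ell\ge2$, since otherwise Theorem \ref{thm:locally}(1) would extend a colouring of $G-U$ to $G$. Thus $|U|\le2c(\ell-1)$, and the family is hyperbolic.

If two disjoint cycles $C_1,C_2$ bound a cylinder, then the subgraph drawn in that cylinder is planar. By Theorem \ref{thm:main}, the cylinder has at most $c\,(v(C_1)+v(C_2))$ vertices in its interior. Hence the family is strongly hyperbolic.
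\end{proof}

We use the following result for locally planar graphs. Here \emph{curve cutting} changes an embedding by cutting the surface along a simple closed curve disjoint from the graph and capping the resulting holes.

\begin{thm}[Postle and Thomas \cite{PT}]\label{thm:PT}
Let $\mathcal F$ be a hyperbolic family that is closed under curve cutting. There is a constant $\kappa'$ such that each member of $\mathcal F$ on a surface of Euler genus $g$ has edge-width at most $\kappa'\log(g+1)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:locally}(2)]
Membership of the family in Theorem \ref{thm:strong} does not depend on the embedding, so the family is closed under curve cutting. If $G$ has no colouring, then it has a critical subgraph, and Theorem \ref{thm:PT} bounds the edge-width of $G$. Increase $d$ so that $d\ge\kappa'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:distant}]
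The hypothesis passes to subgraphs, so suppose that $G$ is a critical plane counterexample with $q$ short cycles. Inequality \eqref{eq:size} requires only 3-irreducibility, and it gives $v(G)\le3000q$. If $q\ge2$, then disjoint balls around the short cycles give $v(G)\ge5000q$, a contradiction.

So $q\le1$, and $t(G)\le1$. Corollary \ref{cor:density} gives $3e(G)>5v(G)-6$. But $G$ is not a cycle, so it has at most one short face, and \eqref{eq:euler} gives $3e(G)\le5v(G)-8$.
\end{proof}

\end{document}
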